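\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsthm,amssymb,amsmath,bm,enumitem}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem*{theorem*}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}
\setlist[enumerate]{label=(\roman*),itemsep=1pt}

\newcommand\FF{\mathbb F}
\newcommand\HH{\mathbb H}
\newcommand\NN{\mathbb N}
\newcommand\QQ{\mathbb Q}
\newcommand\RR{\mathbb R}
\renewcommand\SS{\mathbb S}
\newcommand\ZZ{\mathbb Z}
\newcommand\fn{\mathfrak n}
\newcommand\cO{\mathcal O}
\newcommand\bp{{\bm p}}
\newcommand\bq{{\bm q}}
\newcommand\br{{\bm r}}
\newcommand\bv{{\bm v}}
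\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\res}{res}

\title{Convex geometry over all ordered hyperfields\\ and the lifting problem for valued hyperfields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the convex geometry of an arbitrary ordered hyperfield.
Its convex sets are pulled back from a canonical quotient, and this quotient has an elementary extension of the form $\FF/U$, where $\FF$ is an ordered field and $U$ is a convex subgroup.
It follows that the theorems of Radon, Helly, Carath\'eodory, Tverberg and Kakutani hold over every ordered hyperfield, with the classical constants.
The main step settles the question of Linzi and Touchard of whether every valued hyperfield, in Krasner's sense, is a quotient of a valued field.
This is true up to elementary equivalence in all characteristics, and true in residue characteristic zero up to cardinality $\aleph_1$.
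It is false for an ordered hyperfield of cardinality $\aleph_2$.
\end{abstract}

\section{Introduction}

In a hyperfield, the sum $a\boxplus b$ of two elements is a non-empty set.
Krasner introduced these structures to describe a valued field whose elements are known only up to a fixed relative error~\cite{Kra57}.
He later observed that every quotient $K/U$ of a field by a multiplicative subgroup is a hyperfield~\cite{Kra83}.
Over such a quotient one can lift a problem to $K$, solve it there, and project the solution.
Not every hyperfield is a quotient~\cite{Mas}, so it matters how far this method reaches.

Convex geometry is a case in point.
Lifting to ordered fields of power series is a basic tool in tropical and signed tropical convexity~\cite{DY,GM,LV,LS}.
To learn which features of these theories are general, Maxwell and Smith defined convex sets over any ordered hyperfield~\cite{MS}.
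They proved the Radon, Helly and Carath\'eodory theorems, and separation by hemispaces, for quotients of ordered fields.
Their proofs need the field, and they asked whether every ordered hyperfield is such a quotient~\cite[Question 3.19]{MS}.

The same issue arises in Krasner's original setting.
He abstracted the properties of a valued field with fixed relative error into the axioms of a \emph{valued hyperfield}.
Linzi and Touchard asked whether every valued hyperfield comes from a valued field~\cite[Question 1]{LT}; see also~\cite[Remark 4.12]{Lin23}.
The answer is known to be positive when the precision is given by a convex subgroup of the value group~\cite{LT}, and when the value group is $\ZZ$~\cite{Lin26}, building on~\cite{Tol}.
Linzi lists the problem as open even for the value group $\ZZ\times\ZZ$ with two digits of precision~\cite[Question $1'$]{Lin26}.

We reduce the convex geometry of all ordered hyperfields to this second problem, and then solve it.

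\subsection{Our results}

In Section~\ref{sec:reduction} we attach to each ordered hyperfield $\HH$ a canonical quotient $\HH^\flat$, in which a sum of positive elements is a single element.
Nothing about convexity is lost in this quotient, and it has a very restricted form.

\begin{theorem*}[\ref{thm:reduction} \& \ref{thm:structure}]
Let $\HH$ be an ordered hyperfield.
The convex subsets of $\HH^d$ are exactly the preimages of the convex subsets of $(\HH^\flat)^d$.
Moreover, $\HH^\flat$ has an elementary extension isomorphic to $\FF/U$, where $\FF$ is an ordered field and $U$ is a convex subgroup of $\FF^+$.
If $\HH$ has cardinality at most $\aleph_1$, then $\HH^\flat$ itself has this form.
\end{theorem*}

Up to elementary extension there are therefore only three kinds of convexity over hyperfields.
It is classical when $U$ is trivial, and signed tropical when $2\in U$.
In the remaining case it is classical convexity read with a fixed infinitesimal relative error.

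The proof rests on a lifting theorem, proved in Section~\ref{sec:lifting}, which needs no ordering.
We write $K/\fn$ for the hyperfield obtained from a valued field $K$ by allowing relative errors whose size lies in the set $\fn$.

\begin{theorem*}[\ref{thm:lifting}]
Every valued hyperfield has an elementary extension of the form $K/\fn$.
It is itself of this form if it is spherically complete, or if it has residue characteristic zero and cardinality at most $\aleph_1$.
\end{theorem*}

So Krasner's axioms capture all first-order properties common to the hyperfields $K/\fn$.
A valued hyperfield with finitely many digits of precision is spherically complete, whatever its value group, so Linzi's Question $1'$ has a positive answer.

In Section~\ref{sec:helly} we remove the quotient hypothesis from the classical theorems.

\begin{theorem*}[\ref{thm:classical}]
Over every ordered hyperfield $\HH$, the Radon, Tverberg, Carath\'eodory and colourful Carath\'eodory theorems hold with the constants of $\RR^d$, and disjoint convex sets are separated by hemispaces.
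Every finite family of convex sets in $\HH^d$ has the intersection pattern of a family of convex sets in $\RR^d$.
\end{theorem*}

The last statement gives Helly's theorem, its colourful and fractional versions, and the $(p,q)$-theorem.
Finally, Section~\ref{sec:counter} shows that the bound $\aleph_1$ is sharp in both theorems where it appears.

\begin{theorem*}[\ref{thm:counter}]
There is an ordered valued hyperfield $\HH=\HH^\flat$ of cardinality $\aleph_2$ that is not a quotient of any field.
\end{theorem*}

The construction is carried out in ZFC.
It answers the question of Linzi and Touchard negatively, and with it that of Maxwell and Smith.

Several ideas are borrowed.
The quotient $\HH^\flat$ is a form of the fundamental relation of hyperring theory~\cite{Vou}.
Its positive part is a totally ordered semifield; related classifications of semifields appear in~\cite{Fri}.
The lifting argument adapts the key polynomials of MacLane and Vaqui\'e~\cite{Mac,Vaq}, and the use of derivatives in characteristic zero is familiar from~\cite{Fle}.
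The obstruction in Section~\ref{sec:counter} is the homological dimension of $\omega_2$, computed by Osofsky and Mitchell~\cite{Oso,Mit}.
The example is an analogue of the valuation rings that are not quotients of valuation domains~\cite{FS}.

\section{Background on hyperfields}\label{sec:background}

A \emph{hyperfield} $\HH$ has an associative and commutative multivalued addition with $0\boxplus a=\{a\}$.
Each $a$ has a unique negative with $0\in a\boxplus -a$, and $a\in b\boxplus c$ if and only if $c\in a\boxminus b:=a\boxplus-b$.
The nonzero elements form an abelian group under a multiplication which distributes over $\boxplus$, and $0a=0$.
A \emph{homomorphism} is a multiplicative map $f$ that preserves $0$ and $1$ and satisfies $f(a\boxplus b)\subseteq f(a)\boxplus f(b)$.
For a subgroup $V\subseteq\HH^\times$, the cosets form a hyperfield $\HH/V$, in which $cV\in aV\boxplus bV$ when $c\in va\boxplus v'b$ for some $v,v'\in V$.

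We view hyperfields as first-order structures with addition as a ternary relation, together with whatever ordering or valuation is present.
The cardinality of a set $A$ is written $\#A$.

\subsection{Orderings and convex sets}

An \emph{ordering} is a subset $\HH^+$, closed under sums and products, with $\HH=\HH^+\sqcup\{0\}\sqcup-\HH^+$.
Operations on $\HH^d$ are coordinatewise, so the coordinates of a sum vary independently.
Following~\cite{MS}, a set $S\subseteq\HH^d$ is \emph{convex} if $a\bp\boxplus b\bq\subseteq S$ whenever $\bp,\bq\in S$ and $a,b\in\HH^+$ satisfy $1\in a\boxplus b$.
By~\cite[Lemma 4.4]{MS}, the convex hull $\conv(T)$ is the union of the sets
\begin{equation}\label{eq:hull}
a_1\bp_1\boxplus\dots\boxplus a_k\bp_k\,,\qquad \bp_i\in T,\quad a_i\in\HH^+,\quad 1\in a_1\boxplus\dots\boxplus a_k\,,
\end{equation}
where points may be repeated.
A homomorphism that preserves positivity therefore maps $\conv(T)$ into the hull of the image of $T$, and pulls convex sets back to convex sets.

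For a subgroup $V\subseteq\HH^+$, the hyperfield $\HH/V$ is ordered by $\HH^+/V$.
The group $V^d$ acts on $\HH^d$ by coordinatewise multiplication, written $\bv*\bp$.

\begin{lemma}\label{lem:quotient}
Let $\pi\colon\HH\to\HH/V$ be the quotient map, where $V\subseteq\HH^+$.
Then $\pi^{-1}$ is a bijection from the convex subsets of $(\HH/V)^d$ to the $V^d$-invariant convex subsets of $\HH^d$.
In particular, $\pi^{-1}(\conv(T))=\conv(\pi^{-1}(T))$ for all $T\subseteq(\HH/V)^d$.
\end{lemma}
\begin{proof}
We must show that an invariant convex set $S$ has convex image.
Positive classes whose sum contains $1$ have representatives $a,b$ with $1\in a\boxplus b$.
If $\bp,\bq\in S$ and $\pi(\br)\in\pi(a\bp)\boxplus\pi(b\bq)$, then $\br\in a(\bv*\bp)\boxplus b(\bv'*\bq)\subseteq S$ for some $\bv,\bv'\in V^d$.
The last claim follows since the hull of an invariant set is invariant.
\end{proof}

\subsection{Valued hyperfields}

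We use the definition of~\cite{LT,Lin23,Lin26}, written multiplicatively.
Let $\Gamma$ be an ordered abelian group, with an element $0$ adjoined below it.

\begin{definition}
Let $\fn\subseteq\Gamma\cup\{0\}$ be downward closed, with $0\in\fn$ and $1\notin\fn$.
A \emph{valued hyperfield} of \emph{norm} $\fn$ is a hyperfield with a multiplicative surjection $|\cdot|\colon\HH\to\Gamma\cup\{0\}$, vanishing only at $0$, such that the following hold whenever $z\in x\boxplus y$ and $\gamma=\max(|x|,|y|)$:
\begin{enumerate}[label=(V\arabic*)]
\item $|z|\le\gamma$;
\item an element $z'$ lies in $x\boxplus y$ if and only if $|u|\in\fn\gamma$ for all $u\in z\boxminus z'$.
\end{enumerate}
\end{definition}

\begin{example}
Let $K$ be a valued field and $I=\{a\in K:|a|\in\fn\}$.
Then $K/\fn:=K/(1+I)$ is a valued hyperfield.
Writing bars for classes,
\begin{equation}\label{eq:sum}
\bar c\in\bar a\boxplus\bar b\iff|c-a-b|\in\fn\max(|a|,|b|)\,.
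\end{equation}
\end{example}

Addition becomes single-valued once a scale is fixed, as in~\cite{Tol,Lin26}.
For $\gamma\in\Gamma$ and $|x|,|y|\le\gamma$, write $x\sim_\gamma y$ if $|u|\in\fn\gamma$ for all $u\in x\boxminus y$.

\begin{lemma}\label{lem:M}
The relation $\sim_\gamma$ is an equivalence relation.
Its classes $[x]_\gamma$ form an abelian group $M_\gamma$, where $[x]_\gamma+[y]_\gamma=[z]_\gamma$ for any $z\in x\boxplus y$.
Multiplication induces biadditive maps $M_\gamma\times M_\delta\to M_{\gamma\delta}$, and inclusion induces additive \emph{transition maps} $M_\gamma\to M_\delta$ for $\gamma\le\delta$.
Moreover:
\begin{enumerate}
\item $[x]_\gamma=0$ if and only if $|x|\in\fn\gamma$;
\item if $|x|=\gamma$, then $[x]_\gamma=\{x\}$;
\item if $\max(|x|,|y|)=\gamma$, then $x\boxplus y$ is the class $[x]_\gamma+[y]_\gamma$.
\end{enumerate}
\end{lemma}
\begin{proof}
Axiom (V2) with $z=0$ gives $x\boxminus x=\{u:|u|\in\fn|x|\}$, hence reflexivity.
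Symmetry is clear, and transitivity follows from (V1) and $x\boxminus z\subseteq(x\boxminus y)\boxplus(y\boxminus z)$.
If $z\in x\boxplus y$ and $z'\in x'\boxplus y'$, then $z\boxminus z'\subseteq(x\boxminus x')\boxplus(y\boxminus y')$, so addition is well defined.
Products are well defined by distributivity, and the algebraic laws are inherited from $\HH$.
Claim (i) is the definition, claim (iii) is (V2), and (ii) is the case $y=0$ of (iii).
\end{proof}

We call the classes $[x]_\gamma\subseteq\HH$ \emph{balls}, and say that $\HH$ is \emph{spherically complete} if every chain of balls has a common element.
The class $[x]_\gamma$ is a \emph{unit} if $|x|=\gamma$.
The non-units form a subgroup of $M_\gamma$, and any product involving a non-unit is a non-unit.
The ring $M_1$ modulo its non-units is a field, whose characteristic is the \emph{residue characteristic} of $\HH$.

\begin{lemma}\label{lem:onto}
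A surjective homomorphism $f\colon K\to\HH$ from a field to a valued hyperfield induces an isomorphism $K/\fn\cong\HH$, where $K$ is valued by $|a|=|f(a)|$.
\end{lemma}
\begin{proof}
The map $a\mapsto[f(a)]_\gamma$ is additive on $\{a:|a|\le\gamma\}$, with kernel $\{a:|a|\in\fn\gamma\}$.
By Lemma~\ref{lem:M}(ii), $f(a)=1$ if and only if $|a-1|\in\fn$.
By Lemma~\ref{lem:M}(iii), $f(c)\in f(a)\boxplus f(b)$ if and only if the right side of~\eqref{eq:sum} holds.
\end{proof}

\section{The convex reduction of an ordered hyperfield}\label{sec:reduction}

In this section, we show that convexity only sees a quotient with single-valued positive addition, and that this quotient is either tropical or valued.

\begin{definition}
An ordered hyperfield is \emph{semistringent} if $a\boxplus b$ is a singleton for all $a,b\in\HH^+$.
We then write $a+b$ for this element.
\end{definition}

\begin{example}\label{ex:convex+subgroup}
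Let $\FF$ be an ordered field and $U\subseteq\FF^+$ a subgroup that is convex in the order.
For $a,b>0$ and $u,u'\in U$, the ratio $(ua+u'b)/(a+b)$ lies between $u$ and $u'$.
Hence $\FF/U$ is semistringent.
\end{example}

Given an ordered hyperfield $\HH$, let $W$ be the set of all $w$ such that $1$ and $w$ lie in a common sum $a_1\boxplus\dots\boxplus a_k$ of positive elements.
Equivalently, $W$ is the set of ratios of two elements of a common positive sum.
It is closed under inverses.
It is closed under products, since a product of elements of two such sums lies in the sum of the pairwise products of their terms.
We define the \emph{convex reduction} $\HH^\flat=\HH/W$, with quotient map $\pi$.
If $\HH$ is semistringent, then $\HH^\flat=\HH$.

\begin{theorem}\label{thm:reduction}
The ordered hyperfield $\HH^\flat$ is semistringent, and $\pi^{-1}$ is a bijection from the convex subsets of $(\HH^\flat)^d$ to the convex subsets of $\HH^d$.
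In particular, $\conv(T)=\pi^{-1}(\conv(\pi(T)))$ for all $T\subseteq\HH^d$.
\end{theorem}
\begin{proof}
Let $a,b\in\HH^+$ and $w,w'\in W$.
There are positive sums $\Sigma\ni a,wa$ and $\Sigma'\ni b,w'b$.
Both $a\boxplus b$ and $wa\boxplus w'b$ lie in the positive sum $\Sigma\boxplus\Sigma'$, and hence in one coset of $W$.
So $\HH^\flat$ is semistringent.

By Lemma~\ref{lem:quotient}, it remains to show that every convex set $S$ is $W^d$-invariant.
Let $\bp\in S$ and $1,w\in a_1\boxplus\dots\boxplus a_k$ with all $a_i$ positive.
By~\eqref{eq:hull}, $S$ contains $a_1\bp\boxplus\dots\boxplus a_k\bp$.
The coordinates of this sum vary independently, so it contains the point obtained from $\bp$ by multiplying any one coordinate by $w$.
\end{proof}

Suppose now that $\HH$ is semistringent.
For $a,b\in\HH^+$, reversibility gives
\begin{equation}\label{eq:difference}
a\boxminus b=\{c\in\HH^+:a=b+c\}\ \cup\ \{-c:c\in\HH^+,\ b=a+c\}\ \cup\ \{0:a=b\}\,.
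\end{equation}
Write $a\le b$ if $a=b$ or $b=a+c$ for some $c\in\HH^+$.
This is a preorder compatible with both operations, and it is total because~\eqref{eq:difference} is non-empty.
Say that $a$ \emph{absorbs} $z$ if $a+z=a$.

\begin{lemma}\label{lem:absorb}
If $a$ absorbs $z$ and $x\le z$, then $a$ absorbs $x$.
Hence $\le$ is a total order on $\HH^+$.
\end{lemma}
\begin{proof}
We may assume $a=1$ and $z=x+y$.
Put $t=x/z$ and $s=y/z$, so that $t+s=1$.
Then $1+x=t(1+z)+s=1$.
For antisymmetry, suppose $b=a+x$ and $a=b+y$.
Then $a$ absorbs $x+y$, hence $x$, and so $b=a$.
\end{proof}

Recall that the signed tropical hyperfield $\SS\rtimes G$ of an ordered abelian group $G$ has positive part $(G,\max)$.
It is the quotient of the Hahn field $\RR((t^G))$ by the convex group of positive series with leading exponent zero~\cite[Theorem 7.5]{BS}.

\begin{proposition}\label{prop:dichotomy}
A semistringent hyperfield is either of the form $\SS\rtimes G$, or a valued hyperfield of residue characteristic zero.
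\end{proposition}
\begin{proof}
If $1+1=1$, then $a+b=\max(a,b)$ by Lemma~\ref{lem:absorb}.
By~\eqref{eq:difference}, $\HH$ is $\SS\rtimes G$ for $G=\HH^+$.

Suppose $1+1\ne1$.
Let $|\pm a|$ be the archimedean class of $a\in\HH^+$, so that $|a|\le|b|$ when $a\le nb$ for some $n\in\NN$.
Axiom (V1) follows from~\eqref{eq:difference}.
The elements absorbed by $1$ form a downward closed set that is closed under addition and does not contain $1$.
It is therefore a union of archimedean classes below $1$.
Let $\fn$ consist of these classes and $0$, so that $a$ absorbs $c$ exactly when $|c|\in\fn|a|$.

To check (V2), we may assume $x\in\HH^+$ and $|y|\le|x|$.
Put $N=\{u:|u|\in\fn|x|\}$.
By~\eqref{eq:difference} we have $x\boxminus x=N$ and $y\boxminus y\subseteq N$.
We also have $x\boxplus u=\{x\}$ for $u\in N$.
This is clear unless $u=-c$ with $c$ positive.
In that case $c<x$, so each $e\in x\boxminus c$ is positive with $c+e=x$.
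Then $|e|=|x|$, so $e$ absorbs $c$ and $e=x$.

Now let $z\in x\boxplus y$.
If $z'\in x\boxplus y$, then $z\boxminus z'\subseteq(x\boxminus x)\boxplus(y\boxminus y)\subseteq N$.
Conversely, if some $u\in z'\boxminus z$ lies in $N$, then $z'\in u\boxplus z\subseteq(u\boxplus x)\boxplus y=x\boxplus y$.
The residue characteristic is zero since $|1+\dots+1|=1$.
\end{proof}

\begin{example}
If $\HH$ is finite, then the positive part of $\HH^\flat$ is a finite ordered group, so $\HH^\flat$ is the sign hyperfield $\SS$.
Thus all finite ordered hyperfields, including the infinite family in~\cite[Example 3.20]{MS}, have the same convex geometry.
\end{example}

\section{Lifting valued hyperfields to fields}\label{sec:lifting}

This section proves the following theorem.
No ordering is assumed.

\begin{theorem}\label{thm:lifting}
Let $\HH$ be a valued hyperfield, possibly with further first-order structure.
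\begin{enumerate}
\item Some elementary extension of $\HH$ has the form $K/\fn$ for a valued field $K$.
\item If $\HH$ is spherically complete, then $\HH\cong K/\fn$. This applies whenever only finitely many $\gamma\le1$ lie outside $\fn$.
\item If $\HH$ has residue characteristic zero and $\#\HH\le\aleph_1$, then $\HH\cong K/\fn$.
\end{enumerate}
\end{theorem}

By Lemma~\ref{lem:onto}, it is enough to construct surjective homomorphisms from fields.

\subsection{Adjoining one element}

\begin{lemma}\label{lem:prime}
Every valued hyperfield receives a homomorphism from a prime field.
\end{lemma}
\begin{proof}
If the ring $M_1$ contains a prime field, its nonzero elements are units.
They are elements of $\HH$ by Lemma~\ref{lem:M}(ii), and the resulting map is a homomorphism by Lemma~\ref{lem:M}(iii).
Otherwise there is a ring homomorphism $\ZZ_{(p)}\to M_1$ sending $p$ to $[c]_1$ with $0<|c|<1$.
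For $u\in\ZZ_{(p)}^\times$, let $f(u)\in\HH$ be its image, and put $f(p^nu)=c^nf(u)$.
To check $f(a+b)\in f(a)\boxplus f(b)$, scale so that $a,b\in\ZZ_{(p)}$ and one of them is a unit.
Then apply Lemma~\ref{lem:M}(iii) with $\gamma=1$.
\end{proof}

\begin{proposition}\label{prop:adjoin}
Let $f\colon K\to\HH$ be a homomorphism from a field, and let $h\in\HH^\times$.
Suppose that every chain of at most $\#K+\aleph_0$ balls in $\HH$ has a common element.
Then $f$ extends to a simple extension $K(x)$ with $f(x)=h$.
\end{proposition}

The value of a polynomial at $h$ is ambiguous when its terms cancel.
We remove these ambiguities one at a time, in order of degree.

\begin{proof}
A \emph{stage} consists of a multiplicative map $\mu\colon K[X]\to\Gamma\cup\{0\}$ with $\mu(g+g')\le\max(\mu(g),\mu(g'))$, together with additive maps
\[
E_\gamma\colon\{g:\mu(g)\le\gamma\}\to M_\gamma\qquad(\gamma\in\Gamma)\,.
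\]
These must commute with the transition maps, vanish where $\mu$ vanishes, and satisfy $E_{\gamma\delta}(gg')=E_\gamma(g)E_\delta(g')$.
On constants we require $\mu(a)=|f(a)|$ and $E_\gamma(a)=[f(a)]_\gamma$.

A polynomial $g$ is \emph{settled} if $\mu(g)=0$ or $E_{\mu(g)}(g)$ is a unit.
There is then a unique $f(g)\in\HH$ with $\mu(g)=|f(g)|$ and $E_\gamma(g)=[f(g)]_\gamma$ for all $\gamma\ge\mu(g)$.
A stage $(\mu',E')$ \emph{refines} $(\mu,E)$ if $\mu'\le\mu$ and each $E'_\gamma$ extends $E_\gamma$.
A unit is never the image of a proper transition map, so a settled polynomial stays settled under refinement, with the same value $f(g)$.

Suppose that $t$ is settled at some stage and $\varphi$ is not.
Then
\begin{equation}\label{eq:division}
\mu(s\varphi+t)=\max(\mu(s\varphi),\mu(t))\qquad\text{for all }s\in K[X]\,.
\end{equation}
Indeed, otherwise $\mu(s\varphi+t)<\delta:=\mu(s\varphi)=\mu(t)$.
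Then $E_\delta(t)=E_\delta(s\varphi+t)-E_{\mu(s)}(s)E_{\mu(\varphi)}(\varphi)$ is a non-unit, a contradiction.

We build a transfinite sequence of stages, each refining the earlier ones.
The first is the Gauss valuation $\mu(\sum a_jX^j)=\max_j|f(a_j)h^j|$, with $E_\gamma(\sum a_jX^j)=\sum_j[f(a_j)h^j]_\gamma$.
Here $X$ is settled with value $h$.
Each later stage will settle a new polynomial, so there are at most $\#K+\aleph_0$ stages.

Suppose that stages $(\mu_i,E^i)$ have been built, and that some polynomial is settled at none of them.
Choose such a polynomial $\varphi$ of least degree $m\ge1$.
The balls $E^i_{\mu_i(\varphi)}(\varphi)$ form a chain, so they have a common element $c$.
They are non-units, so $|c|<\mu_i(\varphi)$ for all $i$.
For $g=\sum_jg_j\varphi^j$ with $\deg g_j<m$, define
\[
\mu'(g)=\max_j|f(g_j)c^j|\,,\qquad E'_\gamma(g)=\sum_j[f(g_j)c^j]_\gamma\,,
\]
where $c^0=1$.
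We claim that this is a stage refining all the others.
It clearly settles $\varphi$.

Any finitely many polynomials of degree less than $m$ are settled at a common stage.
It follows that $\mu'$ is ultrametric and $E'_\gamma$ is additive.
At a stage $i$ where all the $g_j$ are settled, repeated use of~\eqref{eq:division} gives $\mu_i(g)=\max_j\mu_i(g_j\varphi^j)\ge\mu'(g)$.
Applying $E^i_\gamma$ term by term then gives $E^i_\gamma(g)=E'_\gamma(g)$ for $\gamma\ge\mu_i(g)$.
This proves the refinement conditions.

It remains to treat products.
Let $q,r$ have degree less than $m$, and write $qr=s\varphi+t$ with $\deg s,\deg t<m$.
Put $\gamma=|f(q)f(r)|$, and work at a stage $i$ where $q,r,s,t$ are settled.
By~\eqref{eq:division}, both $\mu_i(s\varphi)$ and $\mu_i(t)$ are at most $\gamma$.
If $\gamma=0$, then $f(s)=f(t)=0$.
Otherwise, applying $E^i_\gamma$ gives
\begin{equation}\label{eq:product}
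[f(q)f(r)]_\gamma=[f(s)c]_\gamma+[f(t)]_\gamma\,,\qquad|f(s)c|<\gamma\,,\qquad|f(t)|=\gamma\,.
\end{equation}
The last equality holds because the left side is a unit and $[f(s)c]_\gamma$ is not.
So $\mu'$ and $E'$ are multiplicative on products $q\varphi^j\cdot r\varphi^k$.
By additivity, $E'$ is multiplicative and $\mu'(gg')\le\mu'(g)\mu'(g')$.

For the reverse inequality, assume $\mu'(g)\mu'(g')\neq0$.
Let $j$ and $k$ be the largest indices attaining the maxima in $\mu'(g)$ and $\mu'(g')$, and write $g_ag'_b=s_{ab}\varphi+t_{ab}$.
The term of index $j+k$ in the expansion of $gg'$ is
\[
\sum_{a+b=j+k}t_{ab}\varphi^{j+k}+\sum_{a+b=j+k-1}s_{ab}\varphi^{j+k}\,.
\]
By~\eqref{eq:product}, the summand $t_{jk}\varphi^{j+k}$ has $\mu'$-value $\mu'(g)\mu'(g')$, and every other summand has smaller value.
This proves the claim.

The process ends when every polynomial is settled at some stage.
Then $f\colon K[X]\to\HH$ is multiplicative, and $f(g+g')\in f(g)\boxplus f(g')$ by Lemma~\ref{lem:M}(iii).
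So $\mathfrak p=f^{-1}(0)$ is a prime ideal, and $f$ descends to $K[X]/\mathfrak p$ and extends to its field of fractions.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lifting}(i) and (ii)]
If $\HH$ is spherically complete, start from Lemma~\ref{lem:prime} and adjoin the elements of $\HH$ one by one, taking unions at limits.
This gives a surjective homomorphism.

Suppose that only finitely many $\gamma\le1$ lie outside $\fn$, and let $B_i\in M_{\gamma_i}$ be a chain of balls.
Note that $B_j\subseteq B_i$ whenever $\gamma_j\le\gamma_i$.
If some $\gamma_i$ is least, the chain has a least ball.
Otherwise, for each $i$ there is $j$ with $\gamma_j\in\fn\gamma_i$, and so $0\in B_i$ by Lemma~\ref{lem:M}(i).
This proves (ii).

For (i), start with $\HH_0=\HH$ and a homomorphism $f_0\colon K_0\to\HH_0$ from a prime field.
Given $f_n\colon K_n\to\HH_n$, put $\kappa=\#K_n+\#\HH_n+\aleph_0$, and let $\HH_{n+1}$ be a $\kappa^+$-saturated elementary extension of $\HH_n$.
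Balls are definable, so chains of at most $\kappa$ balls in $\HH_{n+1}$ have common elements.
Adjoining the elements of $\HH_n$ one by one only involves fields of cardinality at most $\kappa$.
We obtain an extension $f_{n+1}\colon K_{n+1}\to\HH_{n+1}$ whose image contains $\HH_n$.
The union of the $f_n$ is a surjection onto the elementary extension $\bigcup_n\HH_n$.
\end{proof}

\subsection{Residue characteristic zero}

Without spherical completeness, the balls at a limit stage may have no common element.
In residue characteristic zero we can avoid this by settling a polynomial in a single step, once its derivative is settled.

Let $\HH$ have residue characteristic zero.
By Theorem~\ref{thm:lifting}(i), it is a substructure of some $L/\fn$.
Extend the valuation to the algebraic closure of $L$, replace $\fn$ by its downward closure, and pass to an $\aleph_1$-saturated elementary extension $\Omega$ of this structure.
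By~\eqref{eq:sum}, $\HH$ is a substructure of $\Omega/\fn$.
Let $P\subseteq\Omega$ be its preimage, and put $I_\gamma=\{a\in\Omega:|a|\in\fn\gamma\}$.
Then $P\setminus\{0\}$ is a group containing $-1$ and $1+I_1$.
As sums in $\HH$ are non-empty, we have:
\begin{itemize}
\item a finite sum of elements of $P$ of size at most $\gamma$ lies in $P+I_\gamma$;
\item if $a\in P+I_{|a|}$, then $a\in P$.
\end{itemize}
In particular, $\QQ\subseteq P$.
We seek a subfield contained in $P$ that maps onto $\HH$.

For $x\in\Omega$, a radius $r\in|\Omega|$ and a polynomial $g$, put $\|g\|_{x,r}=\max_j|g^{(j)}(x)|\,r^j$.
Since factorials have size $1$, this is the Gauss norm of the closed disc of radius $r$ about $x$.
It is multiplicative and bounds $|g|$ on that disc.
If $r>0$ and $g\ne0$, the least and greatest maximising indices $j$ count the roots of $g$ in the open and closed disc respectively, with multiplicity.
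Hence a disc containing two roots of $g$ contains a root of $g'$.

Fix a subfield $K\subseteq P$.
Call $(x,r)$ \emph{admissible} if $g(x)\in P+I_{\|g\|_{x,r}}$ for all $g\in K[X]$.
An admissible pair has two immediate properties.
\begin{enumerate}[label=(A\arabic*)]
\item If $g\in K[X]$ has no root $\alpha$ with $|\alpha-x|<r$, then $\|g\|_{x,r}=|g(x)|$, and so $g(x)\in P$.
\item If $x'\in x+I_r$, then $(x',r)$ is admissible, by Taylor expansion.
\end{enumerate}

\begin{lemma}\label{lem:jump}
Let $(x,r)$ be admissible.
Suppose that $\psi\in K[X]$ has exactly one root $\alpha$ with $|\alpha-x|<r$, and that $\psi(x)\in P$.
Then $(x,|x-\alpha|)$ is admissible.
\end{lemma}
\begin{proof}
Let $J$ be the set of radii $\rho$ with $|x-\alpha|<\rho\le r$ such that $(x,\rho)$ is admissible.
Let $D$ be the set of $z\in\Omega$ with $|z-x|<\rho$ for all $\rho\in J$.
Then $\alpha\in D$.
By (A1), a polynomial over $K$ with no root in $D$ takes a value in $P$ at $x$.

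Let $\varphi\in K[X]$ be nonzero of least degree with a root $\beta\in D$.
This is its only root in $D$, as $\varphi'$ has none.
Put $\sigma=\max(|x-\alpha|,|x-\beta|)$.
We show that $(x,\sigma)$ is admissible.
This suffices: $\sigma$ is smaller than every element of $J$, so $\sigma\notin J$, which forces $\sigma=|x-\alpha|$.

Expand $g\in K[X]$ as $\sum_jg_j\varphi^j$ with $\deg g_j<\deg\varphi$.
Then $g_j(x)\in P$ for all $j$.
If $\sigma=0$, then $g(x)=g_0(x)\in P$ and we are done, so assume $\sigma>0$.
Let $\|\cdot\|$ be the Gauss norm of any closed disc about $x$ that lies in $D$ and has radius at least $\sigma$.
A nonzero $g_0$ has no root in $D$, so $\|g_0\|=|g_0(\beta)|=|g(\beta)|\le\|g\|$.
By induction, $\|g_j\varphi^j\|\le\|g\|$ for all $j$.

Write $\psi=s\varphi+t$ with $\deg t<\deg\varphi$.
The greatest maximising index of $\psi$ is $1$.
The Taylor terms of $t$ of positive index are smaller than $\|\psi\|$, since $\|t\|\le\|\psi\|$ and $t$ is zero or has no root in $D$.
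So $s\varphi=\psi-t$ has norm $\|\psi\|$ and greatest maximising index $1$.
Its only root in the disc is therefore $\beta$.
As the disc was arbitrary, $s$ has no root in $D$, and $s(x)\in P\setminus\{0\}$.

Now take the radius to be $\sigma$.
Since $\|\psi\|=|s(x)|\,\|\varphi\|$, we have
\[
\varphi(x)=\frac{\psi(x)-t(x)}{s(x)}\in c+I_{\|\varphi\|}
\]
for some $c\in P$ with $|c|\le\|\varphi\|$.
Hence $g(x)\in\sum_jg_j(x)c^j+I_{\|g\|}\subseteq P+I_{\|g\|}$ for every $g$.
\end{proof}

\begin{lemma}\label{lem:settle}
Let $(x,r)$ be admissible and $g\in K[X]$ nonzero.
There is an admissible $(x',r')$ with $r'\le r$ and $x'\in x+I_r$, such that $g$ has no root $\alpha$ with $|\alpha-x'|<r'$.
\end{lemma}
\begin{proof}
The claim is trivial for constants.
By induction on the degree, we may assume that $g'$ has no root in the open disc of radius $r$ about $x$.
Then $g$ has at most one root there, and we may assume it has exactly one, $\alpha$.
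So $\|g\|_{x,r}=|g'(x)|\,r$.
Choose $c\in P$ with $|g(x)-c|\in\fn\,|g'(x)|\,r$.
The Newton polygon of $g-c$ at $x$ gives a root $x'$ with $|x'-x|=|g(x)-c|/|g'(x)|\in\fn r$.
By (A2), the pair $(x',r)$ is admissible, and $g(x')=c\in P$.
By Lemma~\ref{lem:jump}, we may take $r'=|x'-\alpha|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lifting}(iii)]
Let $K\subseteq P$ be a countable subfield and $p\in P\setminus\{0\}$.
The pair $(x_0,r_0)=(p,|p|)$ is admissible, because $\|\sum a_jX^j\|_{p,|p|}=\max_j|a_jp^j|$.
Enumerate the nonzero polynomials over $K$ as $g_1,g_2,\dots$, and apply Lemma~\ref{lem:settle} to each in turn.
We obtain admissible pairs $(x_n,r_n)$ for which the sets $x_n+I_{r_n}$ decrease.
By saturation, these sets have a common point $x$.
Properties (A1) and (A2) give $g_n(x)\in P$ for all $n$.
So $K(x)\subseteq P$, and $x$ has the same class as $p$.

Starting from $\QQ$, repeat this along an enumeration of $\HH^\times$ of length at most $\omega_1$, taking unions at limits.
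Every intermediate field is countable, and the union maps onto $\HH$.
\end{proof}

\section{Radon, Helly and Carath\'eodory theorems for all ordered hyperfields}\label{sec:helly}

We now combine the previous two sections.

\begin{theorem}\label{thm:structure}
Let $\HH$ be an ordered hyperfield.
Then $\HH^\flat$ has an elementary extension isomorphic to $\FF/U$, where $\FF$ is an ordered field and $U\subseteq\FF^+$ is a convex subgroup.
If $\#\HH\le\aleph_1$, then $\HH^\flat$ itself has this form.
\end{theorem}
\begin{proof}
This is known for $\SS\rtimes G$, as recalled above.
Otherwise, Proposition~\ref{prop:dichotomy} and Theorem~\ref{thm:lifting} give a quotient map $f$ from a field $\FF$ onto $\HH^\flat$, or onto an elementary extension of it.
The target is semistringent in either case.
The preimage of its positive part is an ordering of $\FF$.
The map $f$ is monotone on $\FF^+$ for the total order of Lemma~\ref{lem:absorb}, so its kernel $U$ is convex.
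\end{proof}

The next lemma replaces the quotient hypothesis in all lifting arguments.

\begin{lemma}\label{lem:local}
Let $\HH$ be semistringent and $A\subseteq\HH$ finite.
There are an ordered field $\FF$ and a positivity-preserving homomorphism $\tau\colon\FF\to\HH$ with $A\subseteq\tau(\FF)$ and convex fibres, such that
\[
\tau^{-1}(\conv(T))=\conv(\tau^{-1}(T))\qquad\text{for all }T\subseteq\tau(\FF)^d\,.
\]
\end{lemma}
\begin{proof}
Let $\HH_0$ be a countable elementary substructure containing $A$.
By Theorem~\ref{thm:structure}, $\HH_0\cong\FF/U$ with $U$ convex.
For fixed points, membership in a set of the form~\eqref{eq:hull} for some coefficients is a first-order condition.
So the hull of $T$ over $\HH_0$ is $\conv(T)\cap\HH_0^d$.
Now apply Lemma~\ref{lem:quotient}.
\end{proof}

A \emph{hemispace} is a convex set with convex complement.
The \emph{nerve} of sets $S_1,\dots,S_n$ is the collection of non-empty $J\subseteq\{1,\dots,n\}$ with $\bigcap_{i\in J}S_i\ne\emptyset$.

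\begin{theorem}\label{thm:classical}
Let $\HH$ be any ordered hyperfield.
\begin{enumerate}
\item (Carath\'eodory, B\'ar\'any) If $T_0,\dots,T_d\subseteq\HH^d$ and $\bq\in\conv(T_i)$ for all $i$, then there are $\bp_i\in T_i$ with $\bq\in\conv(\bp_0,\dots,\bp_d)$.
\item (Radon, Tverberg) Any $(k-1)(d+1)+1$ points of $\HH^d$ can be split into $k$ parts whose convex hulls have a common point.
\item (Helly) The nerve of a finite family of convex sets in $\HH^d$ is the nerve of a family of convex polytopes in $\RR^d$.
\item (Kakutani) For disjoint convex sets $A,B\subseteq\HH^d$, some hemispace contains $A$ and misses $B$.
\end{enumerate}
\end{theorem}
\begin{proof}
By Theorem~\ref{thm:reduction}, we may assume that $\HH$ is semistringent.
Statements (i) and (ii) are classical over $\RR$; see~\cite{Bar}.
They reduce to first-order statements about finite sets, so they hold over real closed fields by Tarski's theorem.
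They then hold over any ordered field $\FF$, since a system of linear inequalities over $\FF$ that is solvable over the real closure is solvable over $\FF$.
In each part below, we apply Lemma~\ref{lem:local} to the coordinates of the finitely many points involved.

(i) We may assume that the $T_i$ are finite.
A lift of $\bq$ lies in $\conv(\tau^{-1}(T_i))$ for every $i$.
Apply the theorem over $\FF$ and project by $\tau$.

(ii) Lift the points, take a Tverberg partition over $\FF$, and project the common point.

(iii) Let the sets be $S_1,\dots,S_n$.
For each $J$ in the nerve, choose a point of $\bigcap_{i\in J}S_i$ and a lift $\bp_J\in\FF^d$.
The polytopes $Q_i=\conv(\bp_J:i\in J)$ satisfy $\tau(Q_i)\subseteq S_i$, so they have the same nerve as the $S_i$.
This nerve is unchanged over the real closure of $\FF$, and is realised over $\RR$ by Tarski's theorem.

(iv) We follow~\cite{LS,MS}.
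Convexity in $\HH^d$ is determined by hulls of pairs of points.
For such convexities, Chepoi~\cite{Che} showed that (iv) is equivalent to the \emph{Pasch property}: if $\bp_i\in\conv(\br,\bq_i)$ for $i=1,2$, then $\conv(\bq_1,\bp_2)$ meets $\conv(\bq_2,\bp_1)$.
As the fibres of $\tau$ are convex, a lift of $\bp_i$ lies on a segment from a lift of $\br$ to a lift of $\bq_i$.
Rescaling the coordinates of the second segment by elements of $\tau^{-1}(1)$, we may assume that the two lifts of $\br$ agree.
The Pasch property in $\FF^d$ now gives a point, which projects to the required one.
\end{proof}

Helly's theorem, the colourful and fractional Helly theorems, and the $(p,q)$-theorem are statements about nerves~\cite{Bar}.
By (iii), they hold in $\HH^d$ with the same constants as in $\RR^d$.

\section{An ordered hyperfield with no lift}\label{sec:counter}

We now show that elementary extensions cannot be avoided in general.

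\begin{theorem}\label{thm:counter}
There is a semistringent ordered hyperfield of cardinality $\aleph_2$, which is a valued hyperfield of residue characteristic zero, and which is not the image of a field under any homomorphism.
In particular, it is not a quotient of a field.
\end{theorem}

In a field, the coboundary of a coboundary vanishes exactly, while a hyperfield only knows this up to its precision.
We arrange a discrepancy which can be corrected on every finite set of indices, but not on all of $\omega_2$.

\subsection{The obstruction}

For a well-ordered set $\Lambda$ and a valued field $K'$, let $C_n$ be the $K'$-vector space with basis the \emph{$n$-simplices} $T=[\alpha_0<\dots<\alpha_n]$ in $\Lambda$.
Let $\partial$ be the usual boundary map, with $C_{-1}=K'$.
The following is a weighted form of the theorem of Osofsky and Mitchell~\cite{Oso,Mit}.

\begin{lemma}\label{lem:mitchell}
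Let $\Lambda$ have cofinality $\omega_n$, and let $(r_\alpha)_{\alpha\in\Lambda}$ be strictly decreasing nonzero values of $K'$.
There is no linear map $s\colon C_n\to C_n$ with $\partial s=\partial$ and $s\partial=0$, such that the coefficient of $T'$ in $s(T)$ always has size at most $r_{\min T}/r_{\min T'}$.
\end{lemma}
\begin{proof}
Suppose that $s$ exists.
A weakly increasing map of vertices induces a chain map, sending degenerate simplices to zero.
Choose a cofinal subset of order type $\omega_n$, and compose $s$ with the map that rounds vertices up to this subset.
This preserves all three conditions, so we may assume $\Lambda=\omega_n$.

If $n=0$, then $s[\alpha]$ is independent of $\alpha$, and its coefficients sum to $1$.
Taking $\alpha$ beyond its support shows that all these coefficients have size less than $1$, a contradiction.

Let $n>0$.
The ordinals $\eta<\omega_n$ such that $s$ preserves the chains supported below $\eta$ form a closed unbounded set.
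Choose such an $\eta$ of cofinality $\omega_{n-1}$, and let $\rho$ be the chain map induced by $\alpha\mapsto\min(\alpha,\eta)$.
For a simplex $T$ below $\eta$, let $T*\eta$ be obtained by appending $\eta$.
Put $\ell(T*\eta)=T$ and $\ell(T)=0$.
Since $\partial(T*\eta)=(\partial T)*\eta\pm T$, the map $\ell$ commutes with $\partial$.

For $(n-1)$-simplices $T$ below $\eta$, define $s'(T)=\ell\rho s(T*\eta)$.
Then $\partial s'(T)=\ell\rho\partial(T*\eta)=\partial T$.
For an $n$-simplex $Q$ below $\eta$, we have $s'(\partial Q)=\pm\ell\rho s(Q)=0$ by the choice of $\eta$.
The coefficient of $T'$ in $s'(T)$ is a sum of coefficients in $s(T*\eta)$ of simplices with least vertex $\min T'$, so the bound persists.
By induction, $s'$ cannot exist.
\end{proof}

\subsection{The construction}

Let $\Gamma_0$ be an ordered abelian group generated by a strictly decreasing sequence $(r_\alpha)_{\alpha<\omega_2}$.
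Take independent variables $y_\alpha$ for $\alpha<\omega_2$, and $e_T$ for the $2$-simplices $T$ in $\omega_2$.
Write $d$ for the coboundary operator on cochains, and put $x=dy$ and $\sigma=de$.
Thus $x_{\alpha\beta}=y_\beta-y_\alpha$.
Define fields
\[
K=\QQ(x_{\alpha\beta},\sigma_Q)\ \subseteq\ K'=\QQ(x_{\alpha\beta},e_T)\,.
\]

For finite $S\subseteq\omega_2$, the \emph{steps} of $S$ are the $x_{\alpha\beta}$ with $\alpha<\beta$ consecutive in $S$.
Let $K'_S$ be the rational function field in the steps of $S$ and all the $e_T$.
Let $K_S$ be its subfield generated by the steps and all the $\sigma_Q$.
Give $K'_S$ the Gauss valuation, trivial on $\QQ$, with $|x_{\alpha\beta}|=r_\alpha$ and $|e_T|=r_{\min T}$.

Adding a point $\gamma$ to $S$ either adds a variable, or replaces a step $x_{\alpha\beta}$ by $x_{\alpha\gamma}+x_{\gamma\beta}$.
In the second case the first summand has the old size and the second is smaller.
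So these valuations are compatible, and define a valuation on $K'$ with valuation ring $\cO'$.
For each variable $v$ of $K'_S$ we have the usual estimate
\begin{equation}\label{eq:derivative}
|\partial a/\partial v|\le|a|/|v|\qquad(a\in K'_S)\,.
\end{equation}

Define a $1$-cochain by $\theta_{0\gamma}=0$, and $\theta_{\beta\gamma}=e_{0\beta\gamma}$ for $0<\beta<\gamma$.
Put $\lambda=e-d\theta$.
Then $\lambda_{0\beta\gamma}=0$, and $\lambda_{\alpha\beta\gamma}=\sigma_{0\alpha\beta\gamma}$ for $\alpha>0$.
So $\lambda$ takes values in $K$, and $d\lambda=de$.
Let $D_S$ be the derivation of $K'_S$ that kills each $e_T$ and sends each step $x_{\alpha\beta}$ to $\theta_{\alpha\beta}$.

\begin{lemma}
For nonzero $a\in K_S$, the subset $\Delta(a)=D_S(a)+K+a\cO'$ of $K'$ does not depend on $S$.
\end{lemma}
\begin{proof}
Adding a point at either end of $S$ does not change $D_S(a)$.
Inserting $\gamma$ into the step $x_{\alpha\beta}$ changes it by
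\[
(d\theta)_{\alpha\gamma\beta}\,\frac{\partial a}{\partial x_{\alpha\beta}}
=e_{\alpha\gamma\beta}\,\frac{\partial a}{\partial x_{\alpha\beta}}-\lambda_{\alpha\gamma\beta}\,\frac{\partial a}{\partial x_{\alpha\beta}}\,.
\]
The first term lies in $a\cO'$ by~\eqref{eq:derivative}.
The second lies in $K$, since $\partial/\partial x_{\alpha\beta}$ preserves $K_S$.
\end{proof}

Let $L=K'((\varepsilon))$.
Value a series by its leading term, with $|\varepsilon|$ smaller than every element of $\Gamma_0$.
Let $\fn$ be the set of values at most $|\varepsilon|$, and $I=\{w\in L:|w|\le|\varepsilon|\}$.
Define
\[
P=\{0\}\cup\big\{\varepsilon^n(a+b\varepsilon+\cdots):n\in\ZZ,\ a\in K^\times,\ b\in\Delta(a)\big\}\,,
\]
with no condition on the later coefficients.
By the Leibniz rule, $P\setminus\{0\}$ is a group.
It contains $-1$, $\varepsilon$ and $1+I$.
Let $\HH$ be the image of $P$ in $L/\fn$, with sums obtained by intersecting those of $L/\fn$ with $\HH$.
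It has cardinality $\aleph_2$.

\begin{lemma}\label{lem:example}
$\HH$ is a valued hyperfield of residue characteristic zero, and it has a semistringent ordering.
\end{lemma}
\begin{proof}
We first show that sums are non-empty.
Given nonzero $u,v\in P$, we need $w\in P$ with $|u+v-w|\in\fn\max(|u|,|v|)$.
We may assume $u=a+b\varepsilon+\cdots$ and $v=\varepsilon^n(a'+b'\varepsilon+\cdots)$ with $n\ge0$.
If $n\ge1$, then $u+v\in P$.
If $n=0$, then for large $S$ we can write
\[
b+b'=D_S(a+a')+k+o\,,\qquad k\in K,\quad|o|\le\max(|a|,|a'|)\,.
\]
Take any $w\in P$ congruent to $(a+a')+(D_S(a+a')+k)\varepsilon$ modulo $\varepsilon^2$.
Such an element exists whether or not $a+a'=0$.

For associativity, let $u,v,w\in P$ and $\gamma=\max(|u|,|v|,|w|)$.
We claim that $(\bar u\boxplus\bar v)\boxplus\bar w$ consists of the classes of those $z\in P$ with $|z-u-v-w|\in\fn\gamma$.
One inclusion is clear from~\eqref{eq:sum}.
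For the other, take such a $z$.
If $|w|=\gamma$, then $\bar z\in\bar s\boxplus\bar w$ for any $\bar s\in\bar u\boxplus\bar v$.
If $|w|<\gamma$, choose $\bar s\in\bar z\boxminus\bar w$ in $\HH$.
Then $\bar s\in\bar u\boxplus\bar v$ by~\eqref{eq:sum}, and $\bar z\in\bar s\boxplus\bar w$.
The description is symmetric in $u,v,w$, so addition is associative.

The other axioms are inherited from $L/\fn$, except for the `if' direction of (V2).
For this, let $\bar z\in\bar u\boxplus\bar v$ and $\gamma=\max(|u|,|v|)$, and suppose that $\bar z\boxminus\bar z'$ contains an element of size in $\fn\gamma$.
Then $|z-z'|\in\fn\gamma$, so $\bar z'\in\bar u\boxplus\bar v$.

The residue field of $K'$ is a directed union of subfields of rational function fields over $\QQ$, so it is formally real.
By the Baer--Krull theorem, $K'$ has an ordering in which $\cO'$ is convex.
Order $L$ by leading coefficients.
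Then $1+I$ is a convex subgroup of $L^+$, so $L/\fn$ and $\HH$ are semistringent by Example~\ref{ex:convex+subgroup}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:counter}]
Suppose that $f\colon F\to\HH$ is a surjective homomorphism from a field.
Let $R$ be the set of $a\in F$ such that $f(a)$ is represented by a series in $K'[[\varepsilon]]$, and let $\res(a)$ be the constant term of that series.
By the definition of $P$, we have $\res(a)\in K$.
By~\eqref{eq:sum}, $R$ is an additive group and $\res$ is additive.

Choose $t\in F$ lifting the class of $\varepsilon$.
Since $\theta_{\alpha\beta}\in\Delta(x_{\alpha\beta})$, we can also choose $X_{\alpha\beta}\in F$ lifting the class of $x_{\alpha\beta}+\theta_{\alpha\beta}\varepsilon$.
Let $T$ be a $2$-simplex.
As $dx=0$, the element $f((dX)_T)$ is represented by $(d\theta)_T\,\varepsilon$ plus an error of size at most $|\varepsilon|\,r_{\min T}$.
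Hence $(dX)_T/t\in R$, and
\[
c_T:=\res\big((dX)_T/t\big)=(d\theta)_T-z_T\,,\qquad z_T\in K',\quad|z_T|\le r_{\min T}\,.
\]
In the field $F$ we have $ddX=0$.
So $dc=0$, and therefore $dz=0$.
Moreover $z_T=e_T-\lambda_T-c_T$ lies in $e_T+K$.

Consider the derivation from $K'$ to $C_2$ given by
\[
\nabla a=\sum_{T'}\frac{\partial a}{\partial e_{T'}}\,T'\,,
\]
and define a linear map by $s(T)=\nabla z_T$.
Since $dz=0$, we have $s\partial=0$.
Since $\nabla x_{\alpha\beta}=0$ and $\nabla\sigma_Q=\partial Q$, the derivation $\partial\nabla$ vanishes on $K$.
Thus $\partial s(T)=\partial\nabla e_T=\partial T$.
Finally,~\eqref{eq:derivative} bounds the coefficient of $T'$ in $s(T)$ by $r_{\min T}/r_{\min T'}$.
This contradicts Lemma~\ref{lem:mitchell} with $n=2$.
\end{proof}

\section{Further questions}

We close with two points that our methods leave open.
Parts (i) and (ii) of Theorem~\ref{thm:lifting} hold in every characteristic.
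Part (iii) uses the fact that a disc containing two roots of a polynomial contains a root of its derivative, and this fails in positive residue characteristic.

\begin{question}
Is every countable valued hyperfield of positive residue characteristic a quotient of a field?
\end{question}

Theorem~\ref{thm:classical}(i) places a point of $\conv(T)$ in the hull of $d+1$ points of $T$.
If $\HH$ is semistringent, repeated points in~\eqref{eq:hull} can be merged, so $d+1$ summands suffice.
The same is true for quotients of fields~\cite{MS}.
In general our proof may repeat points, because elements of $W$ can arise from long sums.

\begin{question}
Over an arbitrary ordered hyperfield, does every point of $\conv(T)$ lie in a convex combination with at most $d+1$ summands?
\end{question}

\begin{thebibliography}{99}

\bibitem{Bar} I.~B\'ar\'any. \emph{Combinatorial Convexity}. University Lecture Series 77, Amer. Math. Soc., 2021.

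\bibitem{BS} N.~Bowler and T.~Su. Classification of doubly distributive skew hyperfields and stringent hypergroups. \emph{J. Algebra} 574, 2021.

\bibitem{Che} V.~Chepoi. Separation of two convex sets in convexity structures. \emph{J. Geom.} 50, 1994.

\bibitem{DY} M.~Develin and J.~Yu. Tropical polytopes and cellular resolutions. \emph{Experiment. Math.} 16, 2007.

\bibitem{Fle} J.~Flenner. Relative decidability and definability in henselian valued fields. \emph{J. Symbolic Logic} 76, 2011.

\bibitem{Fri} T.~Fritz. Abstract Vergleichsstellens\"atze for preordered semifields and semirings II. arXiv:2112.05949.

\bibitem{FS} L.~Fuchs and S.~Shelah. Kaplansky's problem on valuation rings. \emph{Proc. Amer. Math. Soc.} 105, 1989.

\bibitem{GM} S.~Gaubert and F.~Meunier. Carath\'eodory, Helly and the others in the max-plus world. \emph{Discrete Comput. Geom.} 43, 2010.

\bibitem{Kra57} M.~Krasner. Approximation des corps valu\'es complets de caract\'eristique $p\neq0$ par ceux de caract\'eristique $0$. In \emph{Colloque d'alg\`ebre sup\'erieure (Bruxelles, 1956)}, 1957.

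\bibitem{Kra83} M.~Krasner. A class of hyperrings and hyperfields. \emph{Internat. J. Math. Math. Sci.} 6, 1983.

\bibitem{Lin23} A.~Linzi. Notes on valuation theory for Krasner hyperfields. arXiv:2301.08639.

\bibitem{Lin26} A.~Linzi. The norm axiom and factor hyperfields. arXiv:2611.29473.

\bibitem{LT} A.~Linzi and P.~Touchard. On the hyperfields associated to valued fields. \emph{J. Pure Appl. Algebra}, 2025.

\bibitem{LS} G.~Loho and M.~Skomra. Signed tropical halfspaces and convexity. arXiv:2206.13919.

\bibitem{LV} G.~Loho and L.~A. V\'egh. Signed tropical convexity. In \emph{Innovations in Theoretical Computer Science}, 2020.

\bibitem{Mac} S.~MacLane. A construction for absolute values in polynomial rings. \emph{Trans. Amer. Math. Soc.} 40, 1936.

\bibitem{Mas} Ch.~G. Massouros. Methods of constructing hyperfields. \emph{Internat. J. Math. Math. Sci.} 8, 1985.

\bibitem{MS} J.~Maxwell and B.~Smith. Convex geometry over ordered hyperfields. arXiv:2301.12760.

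\bibitem{Mit} B.~Mitchell. The cohomological dimension of a directed set. \emph{Canad. J. Math.} 25, 1973.

\bibitem{Oso} B.~L. Osofsky. Global dimension of valuation rings. \emph{Trans. Amer. Math. Soc.} 127, 1967.

\bibitem{Tol} J.~Tolliver. An equivalence between two approaches to limits of local fields. \emph{J. Number Theory} 166, 2016.

\bibitem{Vaq} M.~Vaqui\'e. Extension d'une valuation. \emph{Trans. Amer. Math. Soc.} 359, 2007.

\bibitem{Vou} T.~Vougiouklis. The fundamental relation in hyperrings. The general hyperfield. In \emph{Algebraic Hyperstructures and Applications (Xanthi, 1990)}, World Scientific, 1991.

\end{thebibliography}

\end{document}
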